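# Runaway evaporative cooling of a unitary Fermi superfluid from a flat surface held by a magnetic field gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose an evaporation scheme for a unitary Fermi gas whose cooling rate keeps growing below the superfluid transition. A magnetic field gradient presses the gas against an optical wall, and a microwave knife removes atoms from the whole free surface. In the quasi-equilibrium theory of evaporation, with the full equation of state, the entropy obeys $S(t)\le S_0(1-t/t_*)^5$, while the atom number tends to a nonzero limit. This runaway is cut off by quantum effects at a temperature set by the gradient. In the same theory a tilted optical trap necessarily slows down, $S(t)\ge S_0(1+t/t_s)^{-5}$, and no trap with the same maximum force is asymptotically faster than the flat surface. For $^6$Li, tilting has reached $T/T_F=0.16$ in 25 ms. With ideal escape, our scheme is predicted to pass that point in about 13 ms at the same peak density. At eight times the density it reaches $T/T_F\approx0.09$ in 12 ms and keeps 74% of the atoms. These times are theoretical estimates.

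## I. Introduction

Nearly all degenerate Fermi gases are made by evaporation [1,2]. The process has been accelerated by resonant scattering [3], by tilting the trap [4], and by shaping it in time [5]. Jiao *et al.* recently combined the first two methods and cooled unitary $^6$Li from $T/T_F=0.28$ to $0.16$ in about 25 ms [6]. Their scaling theory treats a classical gas, so it leaves open how fast the cooling can proceed in the superfluid.

For normal Fermi gases, evaporation loses efficiency at low temperature [7,8]. This has prompted methods that use a second reservoir, such as Peltier cooling [9] and isothermal compression in a Bose gas, which has reached $T/T_F\approx0.024$ [10]. A superfluid offers another route. Haussmann and Zwerger showed that the entropy of a trapped unitary superfluid collects at the edge of the cloud, and proposed cooling it by removing the edge [11]. Their argument is thermodynamic and does not give a cooling rate.

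Building on Refs. [6,11], we calculate this rate and find the geometry that maximizes it at low temperature. The entropy of the surface layer scales as $T^{5/2}$, as is known for trapped Bose condensates [12]. The outflow over the saddle of a tilted trap scales as $T^3$, so the fractional cooling rate falls as $T^{1/2}$. The outflow from an open surface scales as $T^2$, so the fractional rate rises as $T^{-1/2}$. We therefore use the gradient to confine the gas and let atoms leave through a plane. The trap is a magnetic analogue of the gravito-optical surface trap [13], and both the spin-flip knife and the benefit of linear potentials for classical gases are well known [1]. The new results are the runaway law in the superfluid, its optimality, and the opposite bound for tilted traps.

## II. Model and results

### The scheme

Consider $N$ atoms of $^6$Li, shared equally between states $|1\rangle$ and $|2\rangle$ at 832 G. A gradient $B'$ pushes them with force $F=\mu_BB'$ against a steep optical wall at $z=0$. Side walls enclose an area $A$. The potential is $V=Fz$ for $z>0$, and the gas forms a layer with a flat free surface.

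Two microwave tones near 2.4 GHz flip the electron spins of the two states at the height $z=U/F$. The force on a flipped atom is reversed, so the gradient carries it away from the cloud. The microwave frequencies set the trap depth $U$, and the coil currents stay constant during cooling. Appendix A gives the conditions on the knife.

### The model

We set $k_B=1$ and write
$$
p=\sqrt{2\pi mT},\qquad \lambda=2\pi\hbar/p .
$$
At unitarity the pressure is $2Tf(x)/\lambda^3$, where $f$ is a universal function of $x=\mu/T$ [14]. The densities of atoms and entropy are then $2f'/\lambda^3$ and $2\sigma/\lambda^3$, with
$$
\sigma(x)=\tfrac52f-xf'\ge0 .
$$
We also define
$$
\Sigma(x)=\int_{-\infty}^x\sigma(x')\,dx' . \tag{1}
$$
The essential property of the superfluid is that $\Sigma_\infty=\Sigma(\infty)$ is finite (Appendix A). For a normal Fermi gas the integral diverges.

We make two assumptions of the kind usual in evaporation theory.

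1. The trapped gas stays in equilibrium at a single $T$ and $\mu$, and the local density approximation (LDA) holds.
2. Atoms escape at $U=\mu+\kappa T$, where the gas is dilute, and we keep the leading order in $e^{-\kappa}$. The outflow is a fraction $\alpha\le1$ of the one-way equilibrium flux and has the same energy distribution.

Appendix B derives $\alpha\to1$ for the flat surface from the Boltzmann equation in a stated limit. We keep $\alpha$ explicit in the cooling law.

### Runaway cooling

Appendix C shows that the layer obeys
$$
-\frac{\dot S}{S}=\frac{\alpha bF}{p\,\Sigma(x)},\qquad b=(\kappa+2)e^{-\kappa}, \tag{2}
$$
where $x$ is evaluated at the wall. This holds at every degeneracy. Since $\Sigma$ is bounded and $p\propto T^{1/2}$, the rate diverges as the gas cools.

Let $s=S/N$, and let the subscript 0 mark initial values. Lower the knife so that $\kappa$ stays constant, with $\kappa+2>s_0$. Let $\Sigma_m$ be any upper bound on $\Sigma$ during the ramp, for example $\Sigma_\infty$. Then
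$$
\boxed{\;\frac{S(t)}{S_0}\le\Big(1-\frac{t}{t_*}\Big)^5,\qquad
t_*=\frac{5\,\Sigma_m^{4/5}\,\Sigma_0^{1/5}}{\alpha b}\,\frac{p_0}{F}\;} \tag{3}
$$
and
$$
\frac{N}{N_0}=\frac{\kappa+2-s_0}{\kappa+2-s}. \tag{4}
$$
Within the model, all the entropy is removed by the time $t_*$, at the cost of a fraction $s_0/(\kappa+2)$ of the atoms. Near the end, the thermal momentum falls at the constant rate $\alpha bF/(5\Sigma_\infty)$.

A real gas does not reach $T=0$. The LDA fails when $T$ falls to the quantum energy scale of the linear potential,
$$
\varepsilon=(\hbar^2F^2/2m)^{1/3}, \tag{5}
$$
and we use Eq. (3) only down to $T\approx\varepsilon$.

### Comparison with other traps

In a tilted crossed-beam trap, atoms leave over a saddle with transverse frequencies $\omega_1$ and $\omega_2$. Let $\bar\omega$ be the geometric mean frequency of the untilted trap, and measure $\mu$ from the trap minimum. For $\mu>5T/2$, Appendix D gives
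$$
-\frac{\dot S}{S}\le\frac{(\kappa+3)e^{-\kappa}}{4\sqrt\pi\,\Sigma_1}\,
\frac{\bar\omega^3}{\omega_1\omega_2}\sqrt{\frac{T}{\mu-5T/2}}, \tag{6}
$$
where $\Sigma_1=\Sigma(5/2)-\Sigma(0)\approx15.4$. The bound includes the full anharmonicity of the well. For every ramp that keeps $\mu-5T/2$ and $\omega_1\omega_2$ bounded away from zero, it follows that
$$
S(t)\ge S_0\,(1+t/t_s)^{-5} \tag{7}
$$
with an explicit $t_s>0$. No such tilt ramp produces runaway cooling of the superfluid.

As an example, take the final trap of Ref. [6] with $\kappa=3$ and $T=0.15\,\mu$K. Equation (6) limits the rate to $28\ \mathrm{s^{-1}}$. At the same $\kappa$ and $T$, a flat surface with $B'=43$ G/cm gives more than $80\alpha\ \mathrm{s^{-1}}$. The ratio of the two rates grows as $1/T$ in the low-temperature limit of the model.

Appendix D also shows that no trap whose force at the cloud surface is at most $F$ can exceed Eq. (2), with $\alpha=1$, as $T\to0$ at fixed $\kappa$. The flat surface is thus asymptotically optimal, including the prefactor.

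### Estimates for $^6$Li

We start at $x_0=5/2$, where the gas at the wall is at the superfluid transition and $s_0=1.40$. This is close to the initial state of Ref. [6]. Appendix E obtains $\Sigma_0=19.6$ from published data. With one stated assumption on the superfluid entropy, it also gives $\Sigma_m=33$ for $s\ge0.11$. Table I follows from Eqs. (3) and (4).

**Table I.** Cooling from $S/N=1.40$ with $\kappa=3$. Here $n_0$ is the initial peak density, and the last column is the upper bound from Eq. (3). $T/T_F$ refers to a harmonic trap with the same $S/N$, in the convention of Ref. [6] (Appendix E). That experiment reached $T/T_F=0.16$ in 25 ms, from a peak density that we estimate as $24\ \mu\mathrm m^{-3}$.

| $T_0$ ($\mu$K) | $n_0$ ($\mu\mathrm m^{-3}$) | $B'$ (G/cm) | $\varepsilon$ ($\mu$K) | final $S/N$ | $T/T_F$ | $N/N_0$ | $\alpha t$ (ms) |
|---|---|---|---|---|---|---|---|
| 0.5 | 21 | 80 | 0.23 | 0.43 | 0.15 | 0.79 | 13.1 |
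| 2.0 | 170 | 300 | 0.55 | 0.43 | 0.15 | 0.79 | 7.0 |
| 2.0 | 170 | 300 | 0.55 | 0.12 | 0.09 | 0.74 | 12.0 |

For $\alpha=1$, the first row passes the end point of Ref. [6] in about half the time at the same density. The last row reaches an entropy per atom more than three times lower, also in half the time. Part of that further gain comes from the higher density. All three ramps take no more than 25 ms if $\alpha\ge0.53$.

## III. Discussion

We have shown that, in the quasi-equilibrium theory, the shape of the exit decides whether evaporation of a unitary superfluid accelerates or stalls. The effective area of a saddle shrinks in proportion to $T$, while the area of a flat surface stays fixed. Superfluidity is needed as well, since a normal Fermi gas slows down in both geometries (Appendix C).

Equations (2)–(4), (6) and (7) follow from the two assumptions of Sec. II, and their form does not depend on numerical data. Table I is less certain. Its ramps reach $T\approx\varepsilon$ and lie at the edge of the regime where the assumptions are controlled. We have not calculated $\alpha$ there, and no experiment or simulation has been performed. The times exclude precooling and loading. The predicted temperature is also higher than that obtained with a second species in Ref. [10]. The advance concerns the speed and depth of cooling for a unitary gas alone.

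The scheme requires larger gradients than Ref. [6], a steep flat wall, and a stable bias field. In return, the field is static, so eddy currents do not limit the ramp. Appendix F estimates that three-body heating stays well below the cooling power.

A direct test would be to plot $S^{1/5}$ against time at fixed $\kappa$. In the superfluid the curve should approach a straight line, and its slope measures $\alpha/\Sigma_\infty^{4/5}$. For a tilted trap, $S^{-1/5}$ should become linear instead.

## Appendix A: Modeling the layer

**Thermodynamics.** The local value of $\mu/T$ at height $z$ is $x-Fz/T$. Integrating the two densities over $z>0$ gives
$$
N=\frac{2AT}{F\lambda^3}f(x),\qquad S=\frac{2AT}{F\lambda^3}\Sigma(x),\qquad s=\frac{\Sigma(x)}{f(x)}. \tag{A1}
$$
The part of $\Sigma$ above the knife is $(\kappa+7/2)e^{-\kappa}$. It is a higher-order correction, below 2% in Table I. If the wall has a finite constant slope $F_w$, one replaces $1/F$ by $1/F+1/F_w$ in Eq. (A1), and hence in Eqs. (2) and (3).

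**Convergence of $\Sigma$.** For $x\to-\infty$, $f\simeq e^x$ and $\sigma\simeq(5/2-x)e^x$. For $x\to\infty$, the fermionic excitations are gapped and only phonons remain. Their speed satisfies $c^2=2\mu/3m$, and their entropy density is $(2\pi^2/45)(T/\hbar c)^3$. Hence
$$
\sigma\simeq\frac{\pi^2}{45}\Big(\frac{3\pi}{x}\Big)^{3/2}. \tag{A2}
$$
Both tails are integrable, so $\Sigma_\infty<\infty$.

**Monotonicity of $s$.** At fixed pressure, raising $x$ lowers $T$. The heat capacity at constant pressure is positive, so the local entropy per atom $\sigma/f'$ decreases with $x$. By Eq. (A1), $s$ is the average of $\sigma/f'$ over $(-\infty,x]$ with weight $f'$. Therefore $s$ also decreases with $x$, and it tends to zero as $x\to\infty$.

**The knife.** For a microwave coupling energy $\Delta$, the lower dressed potential is $U-\sqrt{(Fz-U)^2+\Delta^2}$. An atom with vertical speed $v$ fails to follow it with the Landau–Zener probability $\exp(-\pi\Delta^2/\hbar Fv)$. For $v=\sqrt{2T/m}$ one has $\hbar Fv=2\sqrt{\varepsilon^3T}$. The knife is therefore both efficient and sharp when
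$$
\varepsilon^{3/4}T^{1/4}\ll\Delta\ll T .
$$
This range exists whenever $\varepsilon\ll T$.

## Appendix B: Escape flux

The one-way equilibrium flux of both spin states through a surface at potential $V$ is, per unit area,
$$
\frac{2}{\lambda^3}e^{(\mu-V)/T}\sqrt{\frac{T}{2\pi m}}=\frac{2T}{\lambda^3p}\,e^{(\mu-V)/T}. \tag{B1}
$$
The mean energy of the crossing atoms is $V+2T$. At the knife, Assumption 2 gives the outflow
$$
J=\alpha\,\frac{2AT}{\lambda^3p}\,e^{-\kappa}. \tag{B2}
$$

We now show that collisions supply the full flux, $\alpha\to1$, in the limit
$$
\kappa\ll(T/\varepsilon)^{3/2}\ll e^{\kappa}. \tag{B3}
$$
We use the truncated-Boltzmann approximation [2] in the following form. Orbits that cannot reach the knife have their equilibrium occupation $\phi_{\rm eq}$. All other orbits have an unknown occupation between 0 and $\phi_{\rm eq}$.

**Optical depth.** Measure velocities in units of $\sqrt{T/m}$, and let $y=(U-Fz)/T$ be the depth below the knife. We apply the Boltzmann equation only for $0<y<y_b=\kappa+\ln\zeta$, where $\zeta$ is a fixed small fugacity.

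Fix an upward escaping orbit, with $v_z^2=2(y+a_z)$ and $v^2=2(y+a)$, where $a\ge a_z>0$. Collision partners have density $e^{y-\kappa}/\lambda^3$. At relative speed $v_r$ the cross section is isotropic and equals $16\pi\hbar^2/(mTv_r^2)$. The Maxwell average of $1/v_r$ is $\operatorname{erf}(v/\sqrt2)/v$. The equilibrium collision rate $\nu$ therefore defines an optical depth $\tau$, counted from the knife, by
$$
d\tau=\delta\,\frac{\operatorname{erf}(v/\sqrt2)}{v\,v_z}\,e^y\,dy,\qquad
\delta=\frac{4}{\sqrt\pi}\,e^{-\kappa}\Big(\frac T\varepsilon\Big)^{3/2}. \tag{B4}
$$

**Occupation of the orbit.** Let $q(y)$ be the probability that a collision with a Maxwellian partner leaves at least one of the two atoms with $|v_z|>\sqrt{2y}$. The reverse of every other collision starts from two fully occupied orbits. By detailed balance, the gain term is at least $\nu(1-q)\phi_{\rm eq}$. The loss rate is at most $\nu$. The ratio $\chi=\phi/\phi_{\rm eq}$ thus obeys $\dot\chi\ge\nu(1-q-\chi)$ along the orbit. Integration gives
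$$
1-\chi\big|_{y=0}\le e^{-\tau(y_b)}+\int_0^{\tau(y_b)}q\,e^{-\tau}d\tau. \tag{B5}
$$

**Bound on $q$.** Let $\mathbf v_1$ be the partner's velocity and $\mathbf C=(\mathbf v+\mathbf v_1)/2$. After the collision, the larger of the two vertical speeds is $|C_z|+uv_r/2$, with $u$ uniform on $[0,1]$. Its maximum satisfies
$$
|C_z|+\frac{v_r}2\le\sqrt{v^2+v_1^2}\le\sqrt{2y}+\frac{2a+v_1^2}{2\sqrt{2y}} .
$$
It therefore exceeds $\sqrt{2y}$ with probability at most $(2a+v_1^2)/(v_r\sqrt{2y})$. Averaging over partners with the collision weight $1/v_r$ gives
$$
q\le\frac{\langle(2a+v_1^2)\,v_r^{-2}\rangle}{\sqrt{2y}\,\langle v_r^{-1}\rangle}
=\frac{2a+3}{2y}\,[1+o(1)]\qquad(y\to\infty). \tag{B6}
$$

**The limit.** For any fixed $Y$, the integral in Eq. (B5) is at most $\tau(Y)+\sup_{y>Y}q$. In the limit (B3), $\delta\to0$, so $\tau(Y)\to0$. Also $\tau(y_b)$ is of order $\zeta(T/\varepsilon)^{3/2}/\kappa$ and diverges. Letting $Y\to\infty$ shows that $\chi\to1$ at the knife on every escaping orbit. Since $0\le\chi\le1$, dominated convergence gives $\alpha\to1$ and a mean escape energy of $U+2T$.

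## Appendix C: Cooling law and knife trajectories

**Cooling law.** Each escaping atom removes a mean energy $U+2T$. The relation $T\,dS=dE-\mu\,dN$ gives
$$
\dot N=-J,\qquad \dot S=-(\kappa+2)J. \tag{C1}
$$
Equations (A1), (B2) and (C1) yield Eq. (2). Equation (A1) also states that $S$ is a constant multiple of $p^5\Sigma$. Hence Eq. (2) is equivalent to
$$
\frac{d}{dt}\big(p\,\Sigma^{1/5}\big)=-\frac{\alpha bF}{5\,\Sigma^{4/5}}. \tag{C2}
$$
Using $\Sigma\le\Sigma_m$ on the right and integrating proves Eq. (3). If $\alpha$ varies, $\alpha t$ is replaced by $\int_0^t\alpha\,dt'$.

For constant $\kappa$, Eq. (C1) conserves $S-(\kappa+2)N$, which proves Eq. (4). It also gives $\dot s=-(\kappa+2-s)J/N<0$, so $x$ increases throughout the ramp. The time and temperature at which a given $s$ is reached satisfy
$$
t\le t_*\big(1-r^{1/5}\big),\qquad T\ge T_0\Big(\frac{r\,\Sigma_0}{\Sigma_m}\Big)^{2/5},\qquad r=\frac{sN}{s_0N_0}. \tag{C3}
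$$

**Knife trajectory.** The ramp is parametrized by $x$. Equations (A1) and (4) give $s$ and $N$, and then
$$
T=T_0\Big[\frac{N f(x_0)}{N_0f(x)}\Big]^{2/5},\qquad U=(x+\kappa)T .
$$
The time follows by integrating Eq. (C2).

**Optimal trajectory.** In the low-temperature limit $\Sigma=\Sigma_\infty$, the temperature depends only on $S$, and the best ramp can be found explicitly. Take $\alpha$ constant and write $J=j(S)e^{-\kappa}$, where $j\propto T^2$. For any $\Lambda>0$,
$$
N_0-N+\Lambda t=\int_S^{S_0}\frac{1+\Lambda e^{\kappa}/j}{\kappa+2}\,dS' .
$$
The $\kappa$ derivative of the integrand has the sign of $\Lambda(\kappa+1)e^\kappa-j$, which increases with $\kappa$. The global minimum is therefore at
$$
(\kappa+1)e^\kappa=j/\Lambda\propto T^2, \tag{C4}
$$
or at the smallest allowed $\kappa$ if that is larger. This ramp keeps the most atoms among all ramps with the same duration and final entropy.

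**Scaling laws.** Suppose that $S\propto T^d$ and $J\propto T^k$ at fixed $\kappa$ and $\alpha$. Then $\dot T\propto-T^{k-d+1}$, and $T$ vanishes at a finite time $t_e$ exactly when $k<d$. Table II lists the four cases.

**Table II.** Late-time temperature for different gases and exits.

| Gas | Exit | $d$ | $k$ | $T(t)$ |
|---|---|---|---|---|
| Normal Fermi gas | saddle | 1 | 3 | $t^{-1/2}$ |
| Normal Fermi gas | flat surface | 1 | 2 | $t^{-1}$ |
| Unitary superfluid | saddle | 5/2 | 3 | $t^{-2}$ |
| **Unitary superfluid** | **flat surface** | 5/2 | 2 | $(t_e-t)^2$ |

## Appendix D: Limits for other traps

Let $G(E)\,dE$ be the trapped volume between the equipotentials $E$ and $E+dE$, with $V=0$ at the trap minimum. In the LDA,
$$
S=\frac{2T}{\lambda^3}\int\sigma(x)\,G(\mu-xT)\,dx,\qquad
G(E)=\int_{V=E}\frac{dA}{|\nabla V|}. \tag{D1}
$$

**Entropy in a tilted trap.** Each beam in the model of Ref. [6] contributes $-(U_0/2)e^{-Q}$, where $Q$ is a nonnegative quadratic form. The Hessian of this term is
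$$
\tfrac12U_0\,e^{-Q}\,(\nabla\nabla Q-\nabla Q\otimes\nabla Q),
$$
which nowhere exceeds its value at the beam center. A linear tilt leaves the Hessian unchanged. In the coordinates $X_i=\sqrt m\,\omega_ir_i$, built from the untilted frequencies, the Hessian of $V$ is therefore at most the identity.

This has two consequences for energies $E$ below the saddle.

- Since $V\le|X-X_{\min}|^2/2$, the trapped region $V\le E$ contains a ball of radius $\sqrt{2E}$. By the isoperimetric inequality, its boundary has area at least $8\pi E$.
- For $0\le u\le1$, $V(X-u\nabla V)\le V(X)-u(1-u/2)|\nabla V|^2$. This segment stays in the trapped region, where $V\ge0$. Setting $u=1$ gives $|\nabla V|\le\sqrt{2V}$.

Returning to physical coordinates gives $G(E)\ge4\pi\sqrt{2E}/(m\bar\omega^2)^{3/2}$. Keeping only $0<x<5/2$ in Eq. (D1), we obtain
$$
S\ge\frac{4\Sigma_1}{\sqrt\pi}\,\frac{T^{5/2}\sqrt{\mu-5T/2}}{(\hbar\bar\omega)^3}. \tag{D2}
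$$

**Outflow over the saddle.** To leading order in $T$, the potential in the plane through the saddle is harmonic. Integrating Eq. (B1) over this plane gives an effective area $2\pi T/(m\omega_1\omega_2)$ and adds $T$ to the mean energy. Thus
$$
-\dot S\le(\kappa+3)e^{-\kappa}\,\frac{T^3}{\pi\hbar^3\omega_1\omega_2}. \tag{D3}
$$
A reversible change of the tilt does not alter $S$, and an irreversible one only increases it. Dividing Eq. (D3) by Eq. (D2) proves Eq. (6).

Now suppose that $\kappa\ge\kappa_m>0$, $\mu-5T/2\ge M>0$ and $\omega_1\omega_2\ge\Omega^2$ during the ramp. Define
$$
B=\frac{4\Sigma_1\sqrt M}{\sqrt\pi(\hbar\bar\omega)^3},\qquad
K=\frac{(\kappa_m+3)e^{-\kappa_m}}{\pi\hbar^3\Omega^2}.
$$
Then $-\dot S\le KT^3\le K(S/B)^{6/5}$. Integration gives Eq. (7), with $t_s=5B^{6/5}/(KS_0^{1/5})$.

For the example in Sec. II, the depth is $1.2\,\mu$K, $U_0=6.6\,\mu$K and $\omega_z=2\pi\times580$ Hz [6]. The saddle lies at $z\approx0.86w$, where $w$ is the beam waist and the relative intensity is $0.225$. Hence $\bar\omega^3/(\omega_1\omega_2)=\omega_z/0.225=1.6\times10^4\ \mathrm{s^{-1}}$. The chemical potential is $\mu=U-3T=0.75\,\mu$K.

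**Arbitrary traps.** Fix a trap and a value of $\mu$. Let the surface $V=\mu$ be smooth, with area $A_s$ and $0<|\nabla V|\le F$. Suppose that atoms are removed only where $V\ge U$.

Every escaping atom crosses the surface $V=U$, whose area tends to $A_s$ as $T\to0$ at fixed $\kappa$. Equation (B1) then gives
$$
-\dot S\le\frac{2T}{\lambda^3}\,\frac{bA_s}{p}\,[1+o(1)] .
$$
Fatou's lemma applied to Eq. (D1), together with $G(\mu)\ge A_s/F$, gives
$$
S\ge\frac{2T}{\lambda^3}\,\frac{\Sigma_\infty A_s}{F}\,[1-o(1)] .
$$
Therefore $-\dot S/S\le[1+o(1)]\,bF/(p\Sigma_\infty)$. Equation (2) with $\alpha=1$ attains this bound.

## Appendix E: Equation of state and thermometry

**Normal phase.** Rossi *et al.* [15] give
$$
2f'=0.944,\ 1.674,\ 2.905,\ 4.82,\ 7.54,\ 11.15,\ 15.60,\ 18.28
$$
at $x=-1,\,-0.5,\,0,\,0.5,\,1,\,1.5,\,2,\,2.25$, with errors of about 1% or less. Quadratic extrapolation gives $f'(5/2)=10.63$. This corresponds to a local $T/T_F=0.17$, in agreement with the measured transition at $0.167(13)$ [16].

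Let $I(x)=\int_{-\infty}^xf\,dx'$, so that $\Sigma=\tfrac72I-xf$. At $x=-1$ we use the virial series $f=e^x+0.530e^{2x}-0.291e^{3x}$ [17]. We then integrate $f'$ by Simpson's rule, and $f$ by the trapezoidal rule with its end-point derivative correction.

| $x$ | $-1$ | 0 | 1 | 2 | 2.5 |
|---|---|---|---|---|---|
| $f$ | 0.425 | 1.304 | 3.78 | 9.43 | 14.01 |
| $I$ | 0.399 | 1.182 | 3.53 | 9.80 | 15.60 |
| $\Sigma$ | 1.82 | 4.14 | 8.58 | 15.4 | 19.6 |

Thus $\Sigma_0=19.6$, $\Sigma_1=15.4$ and $s_0=1.40$.

**Superfluid phase.** The ground-state pressure corresponds to
$$
f_{\rm gs}(x)=\frac{8\,x^{5/2}}{15\sqrt\pi\,\xi^{3/2}},
$$
with $\xi=0.376(4)$ [16]. The identity $(fx^{-5/2})'=-\sigma x^{-7/2}$ gives the sum rule
$$
\int_{x_0}^\infty\sigma\,x^{-7/2}\,dx=D\,x_0^{-5/2},\qquad D=f(x_0)-f_{\rm gs}(x_0). \tag{E1}
$$
At $x_0=5/2$ the data give $D=1.1(2)$. We use the larger value $1.4$.

To obtain a number for $\Sigma_m$, we assume that $x^{3/2}\sigma$ does not increase on $x_0\le x\le9$. This means that, at fixed $\mu$, the entropy density falls at least as fast as $T^3$ below the transition. Such behavior is expected while the gapped excitations freeze out. Apply Chebyshev's integral inequality, with weight $x^{-5}$, to the oppositely ordered functions $x^{3/2}\sigma$ and $x^{7/2}$. Together with Eq. (E1), it gives
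$$
\Sigma(9)-\Sigma_0\le8x_0D\,\frac{1-(x_0/9)^{1/2}}{1-(x_0/9)^4}=13.3 . \tag{E2}
$$
Hence $\Sigma(9)\le33$ and $s(9)\le33/f_{\rm gs}(9)<0.11$. Every state with $s\ge0.11$ therefore has $x<9$ and $\Sigma\le33$.

For $\kappa=3$, Eq. (3) now reads $\alpha t_*=597\,p_0/F$. The two parameter sets in Table I have $p_0/F=88.7\,\mu$s and $47.3\,\mu$s. The final entropies $s=0.43$ and $0.12$ give $1-r^{1/5}=0.247$ and $0.424$ in Eq. (C3).

**Temperature scale.** Reference [6] defines $T_F=\sqrt{0.51}\,\hbar\bar\omega(3N)^{1/3}$, where $N$ is the total atom number. We take its reported temperatures at face value.

For a harmonic trap, Ref. [11] finds $s=0.433$ and $s=0.049$ when $T$ is $0.065$ and $0.025$ times the central Fermi energy. At low temperature that energy is $\hbar\bar\omega(3N)^{1/3}/\sqrt\xi$, with $\xi=0.358$ in their calculation. The two states thus have $T/T_F=0.152$ and $0.059$ in the convention of Ref. [6]. The reported end point $0.16$ therefore has $s>0.43$. Power-law interpolation between the two states gives $T/T_F\approx0.09$ for $s=0.12$.

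## Appendix F: Range of validity

The following are order-of-magnitude checks of the assumptions. They are not error bounds.

**Quantum corrections.** In a linear potential, the density of an ideal dilute vapor exceeds its LDA value by the factor $\exp[(\varepsilon/T)^3/12]$. This is a 9% effect at $T=\varepsilon$. By Eq. (C3), the ramps in Table I end at $T\ge0.98\,\varepsilon$.

**Heat transport in the vapor.** The thermal conductivity of the dilute unitary gas is $225\,m^{1/2}T^{3/2}/(128\sqrt\pi\,\hbar^2)$ [18]. If conduction carried the entire heat flux $(\kappa+2)TJ/A$, the relative temperature drop over a height $T/F$ would be $(\kappa+2)\delta/62$. The vapor spans about $\kappa$ such heights, so it becomes isothermal as $\kappa^2\delta\to0$, which is compatible with the limit (B3). In Table I, $\delta$ starts at 0.4 or 0.8 and falls to about 0.1 at $T=\varepsilon$. We therefore expect $\alpha$ to be noticeably below one early in these ramps.

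**Heat transport in the superfluid.** Sound crosses the layer in a time $\sqrt{6m\mu}/F$. The product of this time and the rate (2) is $\alpha b\sqrt{3x/\pi}/\Sigma$. It must be small for the phonons to follow the surface, and it stays below 0.04 in Table I.

**Three-body loss.** Heintze *et al.* [19] measured the low-temperature loss rate of this mixture,
$$
-\frac{\dot n}{n}=12s_3(s_3+1)\frac{\hbar}{m}\,|\mathrm{Im}\,a_3|\,\xi_3\,n^{(2s_3+2)/3},
$$
with $s_3=1.773$, $|\mathrm{Im}\,a_3|=2.8\times10^{-32}\,\mathrm m^{2s_3}$ and $\xi_3=1.5(2)$. At $170\ \mu\mathrm m^{-3}$ this gives about $0.6\ \mathrm{s^{-1}}$, or $0.3\ \mathrm{s^{-1}}$ averaged over the layer. If each lost atom deposits the peak Fermi energy of $12\,\mu$K, the heating is about $4\,\mu$K/s per atom. The cooling power per atom, $-T\dot S/N$, is still about $20\alpha\ \mu$K/s at the end of the last ramp.

**Dimensions.** For $T_0=2\,\mu$K and $B'=300$ G/cm, $1.1\times10^6$ atoms form a disk $80\,\mu$m across and $2.5\,\mu$m deep. The wall must be much steeper than $2\,\mu$K/$\mu$m. A bias-field change of 1 mG shifts the knife by $0.07\,\mu$K, about one eighth of the final temperature.
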